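\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}
\usepackage[textwidth=165mm,textheight=235mm]{geometry}
\numberwithin{equation}{section}

\newtheorem*{theoremO}{Theorem}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\gfrak}{\mathfrak{g}}
\newcommand{\kfrak}{\mathfrak{k}}
\newcommand{\lfrak}{\mathfrak{l}}
\newcommand{\sfrak}{\mathfrak{s}}
\newcommand{\rfrak}{\mathfrak{r}}
\newcommand{\afrak}{\mathfrak{a}}
\newcommand{\hfrak}{\mathfrak{h}}
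\newcommand{\qfrak}{\mathfrak{q}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Iscr}{\mathscr{I}}
\newcommand{\uC}{\mathrm{C}_{\bullet}}
\newcommand{\uW}{\mathrm{W}}
\newcommand{\uS}{\mathrm{S}}
\newcommand{\uH}{\mathrm{H}}
\newcommand{\uI}{\mathrm{I}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\bas}{\mathrm{bas}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\all}{\mathrm{all}}
\newcommand{\Orep}{\Omega_{\mathrm{rep}}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CE}{\operatorname{CE}}
\newcommand{\Car}{\operatorname{Car}}
\newcommand{\Rep}{\mathbf{Rep}}
\newcommand{\DGRep}{\mathbf{DGRep}}
\newcommand{\DGMod}{\mathbf{DGMod}}
\newcommand{\Perf}{\mathbf{Perf}}
\newcommand{\Der}{\mathbf{D}}
\newcommand{\Dfd}{\mathbf{D}_{\mathrm{fd}}}

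\begin{document}

\title{Singular chains and the Cartan relations for arbitrary Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Arias Abad and Quintero V\'elez proved that, for a compact and simply connected Lie group $G$, the finite dimensional representations of the Cartan relations and the sufficiently smooth modules over the singular chains $\uC(G)$ form quasi-equivalent DG categories. We remove the hypotheses on the group and on the modules: for every Lie group, integration identifies the derived category of smooth representations of the Cartan relations with the derived category of all DG modules over $\uC(G)$. If $G$ has finitely many components, the morphisms are computed by the part of the Weil complex that is basic for a maximal compact subgroup. The original Weil complex cannot be kept: for connected $G$, the original DG categories are quasi-equivalent if and only if $G$ is compact. We also compute the derived category of finite dimensional representations for every connected $G$. Integration is fully faithful on it exactly when $G$ is amenable, and we list the simply connected groups for which it reaches every module with finite dimensional cohomology.
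\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a Lie group with Lie algebra $\gfrak$. The smooth singular chains on $G$ form a DG algebra $\uC(G)$, whose DG modules are a model for $\infty$-local systems on $BG$. Its infinitesimal counterpart is the DG Lie algebra $\TT\gfrak$, spanned by contractions $i_x$ and Lie derivatives $L_x$ subject to the Cartan relations. For simply connected $G$, Arias Abad \cite{A} constructed an integration functor $\Iscr$ which identifies the finite dimensional representations of $\TT\gfrak$ with a class of finite dimensional, sufficiently smooth $\uC(G)$-modules. The first category has a DG enhancement $\DGRep(\TT\gfrak)$ built from the Weil algebra $\uW\gfrak$, and the second has one, $\DGMod(\uC(G))$, built from Hochschild cochains. Our starting point is the main theorem of Arias Abad and Quintero V\'elez \cite{AQ}.

\begin{theoremO}
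If $G$ is compact and simply connected, then $\DGRep(\TT\gfrak)$ and $\DGMod(\uC(G))$ are $\A_\infty$-quasi-equivalent.
\end{theoremO}

This statement restricts both the group and the modules. To lift the restrictions we use representations of the pair $(\TT\gfrak,G)$, in which the Lie derivatives come from a given action of $G$. We write $\Rep(\TT\gfrak,G)$ for the finite dimensional ones, and $\Rep^\infty(\TT\gfrak,G)$ for the smooth ones on complete locally convex spaces. The letter $\Der$ indicates that quasi-isomorphisms have been inverted. Our first result has no hypothesis on the group or on the modules.

\begin{theoremA}
For every Lie group $G$, integration induces an equivalence of triangulated categories
$$
\Iscr\colon \Der(\Rep^\infty(\TT\gfrak,G))\longrightarrow \Der(\uC(G)).
$$
More precisely, $\Rep^\infty(\TT\gfrak,G)$ has a full DG subcategory which contains a resolution of every object, and on which $\Iscr$ is a quasi-equivalence onto the DG category $\DGMod^{\all}(\uC(G))$ of all DG modules, with Hochschild complexes as morphisms.
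\end{theoremA}

We next bring in the Weil algebra. The enhancement of \cite{AQ} makes sense for any $G$. We denote it by $\DGRep(\TT\gfrak,G)$; its morphisms are the $G$-basic elements of $\uW\gfrak\otimes\Hom(V,V')$. Given a compact subgroup $K$, we may instead take all the $K$-basic elements. This yields a DG category $\DGRep_K(\TT\gfrak,G)$, which is a full subcategory of a DG category $\DGRep^\infty_K(\TT\gfrak,G)$ whose objects are all smooth representations.

\begin{theoremB}
Let $G$ be a Lie group with finitely many components and $K$ a maximal compact subgroup.
\begin{enumerate}
\item There are two DG functors
$$
\DGRep^\infty_K(\TT\gfrak,G)\longrightarrow \DGMod^{\all}(\uC(K))\longleftarrow \DGMod^{\all}(\uC(G)),
$$
both quasi-equivalences, under which $V$ corresponds to $\Iscr(V)$. In particular, $\DGRep_K(\TT\gfrak,G)$ is quasi-equivalent to $\DGMod(\uC(G))$.
\item Suppose that $G$ is connected. Then $\DGRep(\TT\gfrak,G)$ and $\DGMod(\uC(G))$ are $\A_\infty$-quasi-equivalent, through any zig-zag whatsoever, if and only if $G$ is compact.
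\end{enumerate}
\end{theoremB}

The theorem of \cite{AQ} is the last assertion of (1) in the case where $G=K$ is simply connected.

It remains to say which modules come from finite dimensional representations, and whether these representations account for all morphisms between them. We answer both questions for every connected $G$. Choose a Levi subalgebra $\sfrak\subset\gfrak$ stable under $K$, let $\kfrak$ be the Lie algebra of $K$, and put
$$
\lfrak=\sfrak+\kfrak .
$$
This Lie algebra is reductive. We write $\uI(\lfrak)=(\uS\lfrak^*)^{\lfrak}$ for its algebra of invariant polynomials, and $\Dfd(\uC(G))$ for the full subcategory of $\Der(\uC(G))$ of modules with finite dimensional total cohomology.

\begin{theoremC}
Let $G$ be a connected Lie group. There is a diagram, commutative up to natural isomorphism,
$$
\xymatrix@C=14ex{
\Der(\Rep(\TT\gfrak,G))\ar[r]^-{\Iscr}\ar[d]_-{\simeq} & \Dfd(\uC(G))\ar[d]^-{\simeq}\\
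\Perf(\uI(\lfrak))\ar[r]^-{\uI(\kfrak)\otimes^{\mathbf L}_{\uI(\lfrak)}-} & \Perf(\uI(\kfrak)),
}
$$
in which the vertical functors are equivalences of triangulated categories.
\end{theoremC}

\begin{theoremD}
Let $G$ be a connected Lie group, and consider $\Iscr\colon\Der(\Rep(\TT\gfrak,G))\to\Dfd(\uC(G))$.
\begin{enumerate}
\item It is fully faithful if and only if $G$ is amenable, and in that case it is an equivalence.
\item It is essentially surjective if and only if the restriction map $\uI(\lfrak)\to\uI(\kfrak)$ is surjective.
\item If $G$ is simply connected, it is essentially surjective if and only if each simple factor of $\sfrak$ is compact, complex, or isomorphic to one of
$$
\mathfrak{sl}(2n+1,\RR),\quad \mathfrak{sl}(n+1,\mathbb H),\quad \mathfrak{su}(n,1),\quad \mathfrak{so}(2n+1,1),\quad \mathfrak{so}(2n+1,2),\quad \mathfrak e_{6(-26)}\qquad(n\geq1).
$$
\end{enumerate}
\end{theoremD}

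The proofs do not use the results of \cite{AQ}. In place of the Van~Est map and iterated integrals, they use the convolution algebra of compactly supported currents on $G$. This algebra contains $\TT\gfrak$ and receives a quasi-isomorphism from $\uC(G)$. Convolution of currents is classical; see \cite{Pu} for a recent study of the finitely supported ones.

The closest result obtained since \cite{AQ} is due to Arias Abad, Pineda Montoya and Quintero V\'elez \cite{APQ}. For compact connected $G$, they describe $\infty$-local systems on $BG$ by certain $\mathsf{L}_\infty$-representations of $\TT\gfrak$. Our results show that strict representations suffice, and they apply to non-compact groups. For general $G$, Huebschmann \cite{Hu} expressed equivariant de~Rham cohomology as a relative $\Ext$ in a category of representations of $(\TT\gfrak,G)$. Two of our tools, the Weil coalgebra and the cofree resolution by forms on $G$, appear in his work. For algebraic groups, complexes with contraction operators are known to compute equivariant derived categories, by work of Beilinson and Ginzburg and of Bernstein and Lunts; see \cite{BL2}. The right hand equivalence in Theorem~C is the familiar Koszul duality of \cite{BL1,GKM}, whose infinitesimal form is developed in \cite{MW,AM}. The left hand one rests on a Van~Est type computation with representative functions, in the manner of Hochschild and Mostow \cite{HM}.

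Section~\ref{sec:2} fixes the definitions and proves three algebraic lemmas. Section~\ref{sec:3} introduces the algebra of currents and proves Theorem~A. Section~\ref{sec:4} treats the Weil enhancements and proves Theorem~B. Section~\ref{sec:5} contains the proofs of Theorems~C and~D, followed by examples.

\subsection*{Notation and conventions}
The ground field is $\RR$, differentials have degree $1$, and the Koszul sign rule is in force. Chains and currents of dimension $k$ have degree $-k$. A complex is finite dimensional if its total dimension is finite. Lie groups are finite dimensional and second countable, and elements of $\gfrak$ are left-invariant vector fields. In $\uS\gfrak^*$, linear functions have degree $2$. If $G$ has finitely many components, it has a maximal compact subgroup $K$, unique up to conjugation, and the inclusion $K\to G$ is a homotopy equivalence \cite[Ch.~XV]{Ho}.

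\section{Preliminaries}\label{sec:2}
This section introduces the categories to be compared. References for the standard material are \cite{Ke,BL1} for DG modules and \cite{GS} for the Weil algebra.

\subsection{DG modules and derived categories}\label{sec:2.1}
Let $A$ be a DG algebra. A DG module $P$ is \emph{semi-free} if it is the union of submodules $0=P_0\subset P_1\subset\cdots$ whose successive quotients are direct sums of shifts of $A$. It is \emph{h-projective} if $\Hom_A(P,M)$ is acyclic for every acyclic $M$. Semi-free modules are h-projective, and every module receives a quasi-isomorphism from a semi-free one.

We let $\DGMod^{\all}(A)$ be the DG category of all DG modules, with the Hochschild complexes
$$
\prod_{n\geq0}\Hom\big(A[1]^{\otimes n},\Hom(M,M'))
$$
as morphisms and the cup product as composition. This is the complex of $A$-linear maps from the bar resolution of $M$ to $M'$, so the homotopy category is $\Der(A)$. The complex $\Hom_A(M,M')$ is included in the factor $n=0$, compatibly with composition, and the inclusion is a quasi-isomorphism if $M$ is h-projective. Restriction along a quasi-isomorphism $A'\to A$ is a quasi-equivalence $\DGMod^{\all}(A)\to\DGMod^{\all}(A')$.

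We will use the following form of \emph{d\'evissage}. If an exact functor $F$ is bijective on $\Hom(X,X[n])$ for all $n$, then it is an equivalence from the triangulated subcategory generated by $X$ to the one generated by $F(X)$.

\subsection{Representations of the pair $(\TT\gfrak,G)$}\label{sec:2.2}
A \emph{smooth representation} of $(\TT\gfrak,G)$ is a complex $(V,\delta)$ of complete Hausdorff locally convex spaces, with $\delta$ continuous, equipped with:
\begin{itemize}
\item an action of $G$ by continuous chain maps, such that $g\mapsto gv$ is smooth for each $v$;
\item continuous operators $i_x$ of degree $-1$, depending linearly on $x\in\gfrak$.
\end{itemize}
Writing $L_xv=\frac{d}{dt}\big|_{t=0}\exp(tx)v$, we require that
\begin{equation}\label{eq:cartan}
[i_x,i_y]=0,\qquad g\,i_x\,g^{-1}=i_{\Ad_gx},\qquad[\delta,i_x]=L_x .
\end{equation}
The other Cartan relations follow by differentiation. Let $\Hom_{\TT\gfrak,G}(V,V')$ be the complex of degreewise continuous graded maps which commute with $G$ and, in the graded sense, with all $i_x$. This defines the DG category $\Rep^\infty(\TT\gfrak,G)$ and its full subcategory $\Rep(\TT\gfrak,G)$ of finite dimensional objects. Both have shifts and cones. Their derived categories are the quotients of their homotopy categories by the objects which are acyclic as complexes of abstract vector spaces. If $G$ is simply connected, an object of $\Rep(\TT\gfrak,G)$ is simply a finite dimensional representation of $\TT\gfrak$.

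A representation is \emph{locally finite} if it is a union of finite dimensional ones. We give it the finest locally convex topology. It is then a smooth representation, and all linear maps out of it are continuous. Tensor products and quotients of locally finite representations are locally finite.

Since $i_x$ has degree $-1$, the truncations $\tau_{\leq j}V=(\cdots\to V^{j-1}\to\ker\delta\to0)$ are subrepresentations. If $G$ is connected and $V$ is locally finite, then $G$ acts trivially on $\uH(V)$, by the last relation in \eqref{eq:cartan}. Hence, for connected $G$, the trivial representation $\RR$ generates the triangulated category $\Der(\Rep(\TT\gfrak,G))$.

\begin{lemma}\label{lem:approx}
Let $V$ be a locally finite representation which is bounded below and has finite dimensional cohomology. Every finite subset of $V$ lies in a finite dimensional subrepresentation whose inclusion in $V$ is a quasi-isomorphism.
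\end{lemma}

\begin{proof}
Take a finite dimensional subrepresentation $V'$ which contains the subset and surjects onto $\uH(V)$ in cohomology. Suppose that $\uH^j(V')\to\uH^j(V)$ is injective for $j>n$, as is the case for large $n$. Choose finitely many elements of $V^{n-1}$ whose differentials span $V'^n\cap\delta V^{n-1}$, and let $U$ be the finite dimensional $G$-module they generate. Then $\delta U\subset V'$. By the Cartan relations, the span $V''$ of $V'$ and of all $i_{x_1}\cdots i_{x_k}U$, $k\geq0$, is a finite dimensional subrepresentation. It agrees with $V'$ in degrees $\geq n$, and $\uH^j(V'')\to\uH^j(V)$ is injective for $j\geq n$. As $V$ is bounded below, finitely many such steps suffice.
\end{proof}

\subsection{The Weil algebra}\label{sec:2.3}
In this subsection $\lfrak$ is any Lie algebra and $Q$ is a group acting on it by automorphisms. A \emph{$(\TT\lfrak,Q)$-complex} is a representation of $\TT\lfrak$ with an action of $Q$ by chain maps such that $q\,i_x\,q^{-1}=i_{qx}$. An element is \emph{horizontal} if it is killed by all $i_x$, and \emph{basic} if it is also invariant under $\lfrak$ and $Q$. For a Lie group $Q$ with Lie algebra $\lfrak$, we speak of $Q$-basic elements.

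The Weil algebra $\uW\lfrak=\Lambda\lfrak^*\otimes\uS\lfrak^*$ is such a complex. It is the free commutative DG algebra on generators $t(\xi)$ of degree $1$, for $\xi\in\lfrak^*$, and $i_xt(\xi)=\xi(x)$. For any $(\TT\lfrak,Q)$-complex $M$, give $\uW\lfrak\otimes M$ the tensor product structure. Setting the $t(\xi)$ to zero gives an isomorphism with the Cartan complex,
\begin{equation}\label{eq:MQ}
(\uW\lfrak\otimes M)_{\bas}\cong\big((\uS\lfrak^*\otimes M)^{\lfrak,Q},\ \delta-w^a\otimes i_a\big),
\end{equation}
which is compatible with products \cite[Ch.~4]{GS}. Here the $w^a$ are linear coordinates on $\lfrak$, the $i_a$ are the contractions by the dual basis, and we sum over $a$.

We define $\DGRep(\TT\gfrak,G)$ to have the finite dimensional representations as objects and the complexes $(\uW\gfrak\otimes\Hom(V,V'))_{G\text{-}\bas}$ as morphisms. For simply connected $G$, \eqref{eq:MQ} identifies it with the category $\DGRep(\TT\gfrak)$ of \cite[\S4.1]{AQ}.

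The next lemma is classical; part (1) is Cartan's theorem \cite{GS,AM}.

\begin{lemma}\label{lem:weil}
\begin{enumerate}
\item Let $M$ be a $(\TT\lfrak,Q)$-complex with a $\uW\lfrak$-module structure such that $\uW\lfrak\otimes M\to M$ is a morphism of $(\TT\lfrak,Q)$-complexes. Then $m\mapsto1\otimes m$ is a homotopy equivalence $M_{\bas}\to(\uW\lfrak\otimes M)_{\bas}$.
\item If $K\subset G$ is a compact subgroup, the restriction map $\uW\gfrak\to\uW\kfrak$ is a homotopy equivalence, through maps and homotopies which commute with $K$ and with $i_x$ for $x\in\kfrak$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $F\subset\uW\lfrak\otimes\uW\lfrak$ consist of the elements $t(\xi)\otimes1-1\otimes t(\xi)$. For (2), let $F\subset\uW\gfrak$ consist of the $t(\xi)$ with $\xi|_{\kfrak}=0$, and use a $K$-equivariant projection $\gfrak\to\kfrak$ to embed $\uW\kfrak$ in $\uW\gfrak$. In both cases $F$ is an invariant space of horizontal elements, and $F\oplus dF$ freely generates a graded commutative subalgebra $T$. We obtain decompositions
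$$
\uW\lfrak\otimes M\cong T\otimes M,\qquad \uW\gfrak\cong T\otimes\uW\kfrak,
$$
which respect all the operators. Define a derivation $h$ of $T$ by $h(\tau)=0$ and $h(d\tau)=\tau$ for $\tau\in F$. It commutes with the group action. It also satisfies $[h,i_x]=0$, because $i_x\tau=0$ and $i_xd\tau=L_x\tau\in F$. Since $[d,h]$ multiplies a word by its length, dividing $h$ by the length contracts $T$ onto $\RR$.
\end{proof}

\subsection{Modules over invariant polynomials}\label{sec:2.4}
If $\lfrak$ is reductive, then $\uI(\lfrak)$ is a polynomial algebra on generators of degrees $2d_1,\dots,2d_r$, and
\begin{equation}\label{eq:degrees}
\sum_{i=1}^r(2d_i-1)=\dim\lfrak;
\end{equation}
see \cite{GHV}. We regard $B=\uI(\lfrak)$ as a DG algebra with zero differential, and let $\Perf(B)\subset\Der(B)$ be the triangulated subcategory generated by $B$. Its objects are represented by finitely generated semi-free modules. One of them is $\RR$, which has the Koszul resolution $B\otimes\Lambda(y_1,\dots,y_r)$, with $y_i$ of degree $2d_i-1$.

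\begin{lemma}\label{lem:duality}
Let $N,N'\in\Perf(B)$ and $m=\dim\lfrak$. If $\Ext_B^\bullet(N',N)$ is finite dimensional and vanishes in degree $-m$, then $\Ext^0_B(N,N')=0$.
\end{lemma}

\begin{proof}
Let $E=\RHom_B(N',N)$. Since $B$ is commutative and $N,N'$ are perfect, $\RHom_B(N,N')\cong\RHom_B(E,B)$. For any subspace $C\subset E^j$, the sum $C\oplus E^{>j}$ is a DG submodule. Such submodules exhibit $E$ as a finite iterated extension of the trivial modules $\uH^j(E)[-j]$. By the Koszul resolution and \eqref{eq:degrees}, the cohomology of $\RHom_B(\RR[-j],B)$ is concentrated in degree $-m-j$. Thus only $\uH^{-m}(E)$ can contribute to degree $0$.
\end{proof}

\section{The DG algebra of currents}\label{sec:3}
Throughout this section $G$ is an arbitrary Lie group. We show that smooth representations are modules over a DG algebra quasi-isomorphic to $\uC(G)$, and that semi-free modules over this algebra are smooth representations.

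\subsection{Convolution of currents}
Let $\Acal^{-k}(G)$ be the strong dual of the Fr\'echet space $\Omega^k(G)$, that is, the space of compactly supported $k$-currents. It is complete and reflexive. The boundary and the convolution product are
$$
\langle\partial a,\omega\rangle=\langle a,d\omega\rangle,\qquad a*b=\mu_*(a\times b),
$$
where $\mu$ is the multiplication of $G$ and $\langle a\times b,\pi_1^*\omega\wedge\pi_2^*\omega'\rangle=\langle a,\omega\rangle\langle b,\omega'\rangle$. They make $\Acal(G)$ a DG algebra, with continuous differential and separately continuous product.

\begin{proposition}\label{prop:deRham}
Integration over simplices is a quasi-isomorphism of DG algebras $\uC(G)\to\Acal(G)$.
\end{proposition}

\begin{proof}
It is a chain map by Stokes' theorem. It is multiplicative because the signed shuffles in the Eilenberg--Zilber product form an oriented triangulation of $\Delta_p\times\Delta_q$. Finally, it is a theorem of de~Rham \cite[Ch.~IV]{dR} that, on any manifold, the map from finite smooth chains to compactly supported currents is an isomorphism in homology.
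\end{proof}

Let $\epsilon_g\in\Acal^0(G)$ be the Dirac measure at $g$, which depends smoothly on $g$. For $x\in\gfrak$, let $\iota_x\in\Acal^{-1}(G)$ be the current $\omega\mapsto\omega_e(x)$. Then
\begin{equation}\label{eq:currents}
[\iota_x,\iota_y]=0,\qquad\epsilon_g*\iota_x*\epsilon_{g^{-1}}=\iota_{\Ad_gx},\qquad\partial\iota_x=\tfrac{d}{dt}\big|_{t=0}\epsilon_{\exp(tx)} .
\end{equation}
The product $\epsilon_g*\iota_{x_1}*\cdots*\iota_{x_k}$ is the current $\omega\mapsto\omega_g(x_1,\dots,x_k)$. We call finite linear combinations of such products \emph{elementary}. They separate forms, so they are dense in $\Acal^{-k}(G)$ by reflexivity and the Hahn--Banach theorem.

\subsection{The integration functor}
Let $V$ be a smooth representation. Following \cite{A}, we associate to a homogeneous $v\in V$ the smooth $V$-valued $k$-forms on $G$ given by
$$
(\Phi^{(k)}v)_g(x_1,\dots,x_k)=g\,i_{x_1}\cdots i_{x_k}v .
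$$

\begin{lemma}\label{lem:action}
There is a unique DG $\Acal(G)$-module structure on $V$ such that $\epsilon_g$ acts as $g$, $\iota_x$ acts as $i_x$, and $a\mapsto av$ is continuous for each $v$. The elements of $\Hom_{\TT\gfrak,G}(V,V')$ are $\Acal(G)$-linear. A smooth $k$-simplex $\sigma$ acts by
\begin{equation}\label{eq:int}
\sigma\cdot v=\int_{\Delta_k}\sigma^*(\Phi^{(k)}v).
\end{equation}
\end{lemma}

\begin{proof}
For an elementary $k$-current $a$, let $av$ be the result of evaluating $a$ on $\Phi^{(k)}v$. For every continuous functional $\lambda$ we then have
\begin{equation}\label{eq:weak}
\lambda(av)=\langle a,\lambda\circ\Phi^{(k)}v\rangle .
\end{equation}
As $\lambda$ ranges over an equicontinuous set, the forms $\lambda\circ\Phi^{(k)}v$ range over a bounded subset of $\Omega^k(G)$. Hence $a\mapsto av$ is continuous for the strong topology. By density and completeness it extends to all currents, and \eqref{eq:weak} continues to hold. This gives \eqref{eq:int}.

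The identity $(a*b)v=a(bv)$ holds for elementary $a$ and $b$, by \eqref{eq:cartan} and \eqref{eq:currents}. An elementary $a$ acts by a continuous operator, so the identity extends by continuity to all $b$. For fixed $b$ both sides are continuous in $a$, so it holds in general. The Leibniz rule $\delta(av)=(\partial a)v+(-1)^{|a|}a\,\delta v$ holds for $a=\epsilon_g$ and $a=\iota_x$, again by \eqref{eq:cartan} and \eqref{eq:currents}. It therefore holds for their products, and for all $a$ by continuity. Uniqueness and the assertion about morphisms follow from the density of the elementary currents.
\end{proof}

We define $\Iscr(V)$ to be $V$ with the $\uC(G)$-module structure \eqref{eq:int}. For finite dimensional $V$ this is the formula of \cite{A}. We let $\DGMod(\uC(G))$ be the full subcategory of $\DGMod^{\all}(\uC(G))$ on the modules $\Iscr(V)$ with $V$ finite dimensional. For simply connected $G$ these are the sufficiently smooth modules, by the main theorem of \cite{A}, so this is the category appearing in the theorem of \cite{AQ}.

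\begin{lemma}\label{lem:free}
Every semi-free $\Acal(G)$-module $P$ is the module associated to a smooth representation, in such a way that
$$
\Hom_{\TT\gfrak,G}(P,V)=\Hom_{\Acal(G)}(P,V)
$$
for every smooth representation $V$.
\end{lemma}

\begin{proof}
As a graded module, $P=\bigoplus_j\Acal(G)e_j$. Give each $P^n$ the locally convex direct sum topology, which is complete and Hausdorff. A linear map out of $P^n$ is continuous as soon as it is continuous on each summand. Every $p\in P$ involves finitely many $e_j$, so $a\mapsto ap$ is continuous and $g\mapsto\epsilon_gp$ is smooth. The operators $\epsilon_g$ and $\iota_x$ are continuous, and so is the differential, since $\delta(ae_j)=(\partial a)e_j\pm a\,\delta e_j$. By \eqref{eq:currents}, $P$ is a smooth representation. By the uniqueness in Lemma~\ref{lem:action}, the associated module structure is the original one.

If $f\colon P\to V$ is $\Acal(G)$-linear, then $f(ae_j)=\pm af(e_j)$ depends continuously on $a$, so $f$ is continuous. The opposite inclusion is part of Lemma~\ref{lem:action}.
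\end{proof}

\subsection{The derived equivalence}

\begin{proof}[Proof of Theorem A]
Let $\mathcal S$ be the DG category of semi-free $\Acal(G)$-modules and $\Acal(G)$-linear maps. By Lemma~\ref{lem:free}, it is a full DG subcategory of $\Rep^\infty(\TT\gfrak,G)$. The restriction of $\Iscr$ to it is the composite
$$
\mathcal S\longrightarrow\DGMod^{\all}(\Acal(G))\longrightarrow\DGMod^{\all}(\uC(G)),
$$
which is a quasi-equivalence by \S\ref{sec:2.1} and Proposition~\ref{prop:deRham}.

Given a smooth representation $V$, choose a semi-free resolution $P\to V$ of the underlying abstract $\Acal(G)$-module. By Lemma~\ref{lem:free}, it is a quasi-isomorphism of smooth representations. By the same lemma, $\Hom_{\TT\gfrak,G}(P,Z)$ is acyclic for all $P\in\mathcal S$ and all acyclic smooth representations $Z$. These two facts show that $\uH^0(\mathcal S)\to\Der(\Rep^\infty(\TT\gfrak,G))$ is essentially surjective and fully faithful. The functor $\Iscr$ does not change underlying complexes, so it descends to the derived categories. Its composite with the equivalence just obtained is an equivalence, and hence so is $\Iscr$.
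\end{proof}

\section{Quasi-equivalences of DG categories}\label{sec:4}
In this section $G$ has finitely many components and $K$ is a maximal compact subgroup. We construct the $K$-basic Weil enhancement and prove both parts of Theorem~B.

\subsection{$K$-finite vectors}
Let $J\subset\Acal(K)$ be the space of currents whose left translates span a finite dimensional space. It is spanned by the products $f*\iota_{x_1}*\cdots*\iota_{x_k}$, where $f$ is a matrix coefficient of a finite dimensional representation of $K$, multiplied by Haar measure. It is therefore also the space of currents which are finite under right translations. The two descriptions show that $J$ is a two-sided DG ideal. For a DG $\Acal(K)$-module $M$, put $M_{\fin}=JM$.

\begin{lemma}\label{lem:fin}
The submodule $M_{\fin}$ is the module associated to a locally finite representation of $(\TT\kfrak,K)$, and its inclusion in $M$ is a quasi-isomorphism. Every $\Acal(K)$-linear map from a locally finite representation to $M$ takes values in $M_{\fin}$. If $M$ is a smooth representation, $M_{\fin}$ is its space of $K$-finite vectors.
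\end{lemma}

\begin{proof}
For $j\in J$, the products $a*j$ with $a$ elementary span a finite dimensional space, which contains $\Acal(K)*j$ by density. Thus the left module $J$ is associated to a locally finite representation. The same is true of $M_{\fin}$, which is a quotient of $J\otimes M$, with $\Acal(K)$ acting on the first factor. By Schur orthogonality, every $K$-finite vector of a smooth representation is fixed by an element of $J$. This gives the last two assertions.

Let $\pi\in J$ be the Haar probability measure of the identity component of $K$. It agrees with $\epsilon_e$ on locally constant functions, so $\epsilon_e-\pi=\partial c$ for some current $c$, by Proposition~\ref{prop:deRham}. The action of $\pi$ is a chain map $M\to M_{\fin}$. The action of $c$ shows that it is a homotopy inverse of the inclusion.
\end{proof}

\begin{corollary}\label{cor:compact}
Let $K$ be any compact Lie group. Every DG module over $\uC(K)$ with finite dimensional cohomology is quasi-isomorphic to $\Iscr(V)$ for a finite dimensional representation $V$.
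\end{corollary}

\begin{proof}
By Proposition~\ref{prop:deRham} we may start from an $\Acal(K)$-module $M$. For $j\ll0$, it is quasi-isomorphic to $M_{\fin}/\tau_{\leq j}M_{\fin}$, to which Lemma~\ref{lem:approx} applies.
\end{proof}

\subsection{The $K$-basic DG enhancement}
The objects of $\DGRep^\infty_K(\TT\gfrak,G)$ are the smooth representations of $(\TT\gfrak,G)$. The complex of morphisms from $V$ to $V'$ is
\begin{equation}\label{eq:Khom}
\big(\uW\gfrak\,\widehat\otimes\,\Hom(V_{\fin},V'_{\fin})\big)_{K\text{-}\bas}.
\end{equation}
Here $\Hom$ denotes all graded linear maps, and $(\uW\gfrak\,\widehat\otimes\,M)^n=\prod_p\uW^p\gfrak\otimes M^{n-p}$. Composition combines the product of $\uW\gfrak$ with the composition of linear maps. For finite dimensional $V$ and $V'$, the complex \eqref{eq:Khom} is just $(\uW\gfrak\otimes\Hom(V,V'))_{K\text{-}\bas}$. These objects form the full subcategory $\DGRep_K(\TT\gfrak,G)$, which equals $\DGRep(\TT\gfrak,G)$ if $G$ is compact.

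Let $P$ be the Weil coalgebra, the graded dual of $\uW\kfrak$. It is a locally finite representation of $(\TT\kfrak,K)$. Its coproduct $\Delta$ and its counit $\varepsilon$ are morphisms of representations, and $\varepsilon\colon P\to\RR$ is a quasi-isomorphism. For locally finite representations $U$ and $U'$ of $(\TT\kfrak,K)$,
\begin{equation}\label{eq:kleisli}
\big(\uW\kfrak\,\widehat\otimes\,\Hom(U,U')\big)_{K\text{-}\bas}=\Hom_{\Acal(K)}(P\otimes U,U').
\end{equation}
Under this identification, the composite of $\psi$ and $\varphi$ is $\psi\circ(1\otimes\varphi)\circ(\Delta\otimes1)$.

\begin{proposition}\label{prop:hproj}
For every locally finite $U$, the $\Acal(K)$-module $P\otimes U$ is h-projective.
\end{proposition}

\begin{proof}
Let $M$ be an acyclic $\Acal(K)$-module. By Lemma~\ref{lem:fin}, \eqref{eq:kleisli} and \eqref{eq:MQ},
$$
\Hom_{\Acal(K)}(P\otimes U,M)\cong\prod_{p\geq0}\big(\uS^p\kfrak^*\otimes\Hom(U,M_{\fin})\big)^K,
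$$
with differential $\delta-w^a\otimes i_a$. The complex $M_{\fin}$ is acyclic and consists of semisimple $K$-modules, so it has a $K$-equivariant contraction. Each factor of the product is therefore acyclic for $\delta$. The remaining term raises $p$, and the filtration by $p$ is complete, so the product is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem B\,(1)]
The functor on the right is restriction along the quasi-isomorphism $\uC(K)\to\uC(G)$. The functor on the left sends $V$ to $P\otimes V_{\fin}$, and on morphisms it is the composite of three maps.

The first is induced by $\uW\gfrak\to\uW\kfrak$. It maps \eqref{eq:Khom} to $\Hom_{\Acal(K)}(P\otimes V_{\fin},V'_{\fin})$, and is a quasi-isomorphism by Lemma~\ref{lem:weil}\,(2). The second is
$$
\Hom_{\Acal(K)}(P\otimes V_{\fin},V'_{\fin})\longrightarrow\Hom_{\Acal(K)}(P\otimes V_{\fin},P\otimes V'_{\fin}),\qquad\varphi\longmapsto(1\otimes\varphi)\circ(\Delta\otimes1).
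$$
It is a section of composition with $\varepsilon\otimes1$, which is a quasi-isomorphism by Proposition~\ref{prop:hproj}. The third regards an $\Acal(K)$-linear map as a Hochschild cochain of $\uC(K)$. It is a quasi-isomorphism by \S\ref{sec:2.1} and Propositions~\ref{prop:deRham} and~\ref{prop:hproj}. All three preserve identities and composition, the second because $P$ is a counital coassociative coalgebra. We thus obtain a quasi fully faithful DG functor.

The maps $P\otimes V_{\fin}\to V_{\fin}\to V$ are quasi-isomorphisms of $\uC(K)$-modules, so $V$ and $\Iscr(V)$ have isomorphic images in $\Der(\uC(K))$. By Theorem~A, the functor is therefore quasi essentially surjective. The last assertion follows on restricting the zig-zag to the finite dimensional representations, the associated modules, and their common essential image.
\end{proof}

The same resolution gives Koszul duality \cite{BL1,GKM} in the form we need. For a subalgebra $\mfrak\subset\gfrak$, write $\Car_{\mfrak}(V)=(\uS\mfrak^*\otimes V)^{\mfrak}$ for the Cartan complex. It is a DG module over $\uI(\mfrak)$.

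\begin{corollary}\label{cor:koszul}
If $G$ is connected, there is an exact equivalence $\kappa\colon\Dfd(\uC(G))\to\Perf(\uI(\kfrak))$ such that $\kappa(\Iscr(V))\cong\Car_{\kfrak}(V)$, naturally in the finite dimensional representation $V$.
\end{corollary}

\begin{proof}
Restriction gives equivalences $\Dfd(\uC(G))\to\Dfd(\uC(K))\leftarrow\Dfd(\Acal(K))$. The algebra $\Acal(K)$ lives in degrees $\leq0$, and $\uH^0(\Acal(K))=\RR$ because $K$ is connected. By truncation, $\Dfd(\Acal(K))$ is generated by $\RR$, hence by $P$. The algebra $\uI(\kfrak)=(\uW\kfrak)_{\bas}$ acts on $P$ by closed endomorphisms, so $\kappa=\Hom_{\Acal(K)}(P,-)$ is an exact functor to $\Der(\uI(\kfrak))$. The map $\uI(\kfrak)\to\kappa(P)$ is a quasi-isomorphism, since its composite with $\kappa(\varepsilon)$ is the identity of $\kappa(\RR)=\uI(\kfrak)$. Now apply d\'evissage. The formula for $\kappa(\Iscr(V))$ follows from \eqref{eq:kleisli} and \eqref{eq:MQ}.
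\end{proof}

\subsection{The $G$-basic DG enhancement}

\begin{proof}[Proof of Theorem B\,(2)]
If $G$ is compact, part (1) applies. Suppose that $G$ is connected and not compact, so that $m=\dim K$ is smaller than $n=\dim G$. Let $Y=\CE(\gfrak)$ be the Chevalley--Eilenberg complex, with the coadjoint action and the usual contractions, and let $X=Y^*$. Since $Y$ is a quotient algebra of $\uW\gfrak$, both are $\uW\gfrak$-modules as in Lemma~\ref{lem:weil}\,(1). So are $\Hom(X,Y)=Y\otimes Y$ and $\Hom(Y,X)=X\otimes X$, through their first factors. The morphism complexes from $X$ to $Y$ and from $Y$ to $X$ in $\DGRep(\TT\gfrak,G)$ are therefore homotopy equivalent to $(Y\otimes Y)_{\bas}$ and $(X\otimes X)_{\bas}$, respectively.

The complex $(Y\otimes Y)_{\bas}$ lives in degrees $\geq0$ and contains the cocycle $1\otimes1$. Its cohomology in degree $0$ is thus non-zero.

The complex $(X\otimes X)_{\bas}$ is finite dimensional, and we claim that it vanishes in degrees $>-n$. Let $t^1,\dots,t^n$ be the degree $1$ generators of $\uW\gfrak$ dual to a basis of $\gfrak$. A horizontal element $u$ satisfies $u=i_n\cdots i_1(t^1\cdots t^nu)$. If $|u|>-n$, then $t^1\cdots t^nu=0$, because $X\otimes X$ lives in degrees $\leq0$. This proves the claim. In particular the cohomology vanishes in degree $-m$.

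A zig-zag of $\A_\infty$-quasi-equivalences would produce two objects of $\DGMod(\uC(G))$ whose morphism complexes have these same cohomologies. Their images under $\kappa$ would contradict Lemma~\ref{lem:duality} for $B=\uI(\kfrak)$.
\end{proof}

\section{Finite dimensional representations}\label{sec:5}
From now on $G$ is connected. We compute the endomorphisms of $\RR$ in $\Der(\Rep(\TT\gfrak,G))$ and deduce Theorems~C and~D. Algebraic groups are linear and defined over $\RR$. We use the following results from structure theory.
\begin{itemize}
\item (Mostow \cite{Mo}.) A fully reducible group of automorphisms of $\gfrak$ preserves a Levi subalgebra. An algebraic group $H$ with unipotent radical $U$ has a Levi decomposition $H=U\rtimes Q$, in which $Q$ may be chosen to contain any given fully reducible subgroup.
\item (Chevalley; see \cite[7.9]{Bo}.) If $\rho\colon G\to H(\RR)$ has Zariski dense image, then $d\rho(\gfrak)\supset[\hfrak,\hfrak]$.
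\item (\cite[Ch.~I, \S5.3]{Bou}.) If $\rfrak$ is the radical of $\gfrak$, then $[\gfrak,\gfrak]\cap\rfrak$ acts nilpotently in every finite dimensional representation.
\end{itemize}

\subsection{The reductive subalgebra $\lfrak$}
Fix a $K$-stable Levi subalgebra $\sfrak$, and let $\lfrak=\sfrak+\kfrak$.

\begin{lemma}\label{lem:l}
We have $\lfrak=\sfrak\oplus\afrak$, where $\afrak$ is the centre of $\lfrak$. Every finite dimensional representation of $G$ is semisimple as an $\lfrak$-module.
\end{lemma}

\begin{proof}
As $\sfrak$ is a semisimple ideal of $\lfrak$, it has a complementary ideal $\afrak\cong\lfrak/\sfrak$. This is isomorphic to $\lfrak\cap\rfrak$ and is a quotient of $\kfrak$. Being solvable and of compact type, it is abelian. An $\lfrak$-submodule of a finite dimensional representation of $G$ is $K$-stable, since $K$ is connected. Take an $\sfrak$-linear projection onto it and average over $K$. Because $K$ normalises $\sfrak$, the result is an $\lfrak$-linear projection.
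\end{proof}

Let $V$ be a locally finite representation of $(\TT\gfrak,G)$ which is bounded below. Then $\uS\lfrak^*\otimes V$ is a semisimple $\lfrak$-module. The filtration of $\Car_{\lfrak}(V)$ by polynomial degree therefore gives a convergent spectral sequence with
\begin{equation}\label{eq:E1}
E_1=(\uS\lfrak^*\otimes\uH(V))^{\lfrak}=\uI(\lfrak)\otimes\uH(V).
\end{equation}
In particular, $\Car_{\lfrak}$ preserves quasi-isomorphisms between such representations.

The next two lemmas recover $\lfrak$ from the algebraic hulls of $G$. We do not assume that $G$ has a faithful finite dimensional representation.

\begin{lemma}\label{lem:hull}
Let $\rho$ be a finite dimensional representation of a connected Lie group $G$, let $H$ be the Zariski closure of its image, and let $U$ be the unipotent radical of $H$. Suppose that a subalgebra $\mfrak\subset\gfrak$ acts semisimply. Then there is a Levi decomposition $H=U\rtimes Q$ such that $\mfrak'=d\rho^{-1}(\qfrak)$ contains $\mfrak$, and $d\rho$ induces an isomorphism $\gfrak/\mfrak'\cong\hfrak/\qfrak$. Consequently $\dim U\leq\dim\gfrak/\mfrak$, with equality if and only if $\mfrak=\mfrak'$.
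\end{lemma}

\begin{proof}
The group generated by $\rho(\exp\mfrak)$ is fully reducible, so it lies in some Levi subgroup $Q$. The quotient $H/Q[H,H]$ is a vector group. The image of $G$ in it is a Zariski dense linear subspace, and so is everything. Hence $\hfrak=d\rho(\gfrak)+\qfrak+[\hfrak,\hfrak]=d\rho(\gfrak)+\qfrak$, and the assertions follow.
\end{proof}

\begin{lemma}\label{lem:large}
There is a finite dimensional representation $\rho_0$ of $G$ such that the unipotent radical of the Zariski closure of $\rho_0(G)$ has dimension at least $\dim\gfrak/\lfrak$.
\end{lemma}

\begin{proof}
Write $G=\widetilde G/\Gamma$, with $\widetilde G$ simply connected. Take the direct sum of a faithful representation of $\gfrak$, given by Ado's theorem, and a faithful representation of $\gfrak/[\gfrak,\gfrak]$ by nilpotent matrices. Integrate it to a representation $\rho$ of $\widetilde G$. Let $H=U\rtimes Q$ and $\mfrak'$ be given by Lemma~\ref{lem:hull} with $\mfrak=\sfrak$.

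We first show that $\mfrak'=\sfrak$, or equivalently that $\mfrak'\cap\rfrak=0$. By density, $d\rho(\rfrak)$ is an ideal of $\hfrak$. Thus $d\rho(\rfrak)\cap\qfrak$ is a solvable ideal of $\qfrak$. It lies in the centre of $\qfrak$, and so consists of semisimple matrices. If $x\in\mfrak'\cap\rfrak$, the second summand of $\rho$ then forces $x\in[\gfrak,\gfrak]$. Hence $d\rho(x)$ is also nilpotent, and $x=0$. It follows that $\dim U=\dim\gfrak/\sfrak$.

Since $\pi_1(K)\to\pi_1(G)$ is onto, the preimage of $K$ in $\widetilde G$ is connected. So $\Gamma$ lies in the connected subgroup $\widetilde L$ with Lie algebra $\lfrak$. The Zariski closure $Z$ of $\rho(\Gamma)$ is central in $H$. Thus $Z\cap U$ is a normal unipotent subgroup of the Zariski closure of $\rho(\widetilde L)$. Lemma~\ref{lem:hull}, applied to $\widetilde L$ and $\sfrak$, gives $\dim(Z\cap U)\leq\dim\lfrak/\sfrak$.

Now $\rho$ descends to a homomorphism $G\to(H/Z)(\RR)$ with dense image. The group $H/Z$ has the normal unipotent subgroup $U/(Z\cap U)$, of dimension at least $\dim\gfrak/\sfrak-\dim\lfrak/\sfrak=\dim\gfrak/\lfrak$. Composing with a faithful representation of $H/Z$ gives $\rho_0$.
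\end{proof}

\subsection{Forms with representative coefficients}
Let $R(G)$ be the algebra of matrix coefficients of finite dimensional representations of $G$. Identify $\Lambda\gfrak^*$ with the left-invariant forms, and set
$$
\Orep=R(G)\otimes\Lambda\gfrak^*\subset\Omega^\bullet(G).
$$
Right translations and contractions with left-invariant vector fields make $\Orep$ a locally finite representation of $(\TT\gfrak,G)$.

\begin{proposition}\label{prop:vanest}
The inclusion of the constants $\RR\to\Car_{\lfrak}(\Orep)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $\rho$ be a finite dimensional representation of $G$ having $\rho_0\oplus\Ad$ as a direct summand, and let $H$ be the Zariski closure of its image. As $\rho$ varies, the subrepresentations $\Omega_H=\Ocal(H)\otimes\Lambda\gfrak^*$ form a directed family with union $\Orep$. It is thus enough to treat $\Omega_H$.

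The unipotent radical $U$ of $H$ surjects onto that of the closure of $\rho_0(G)$, so $\dim U\geq\dim\gfrak/\lfrak$. By Lemmas~\ref{lem:l} and~\ref{lem:hull}, there is a Levi decomposition $H=U\rtimes Q$ with
\begin{equation}\label{eq:levi}
\lfrak=d\rho^{-1}(\qfrak),\qquad\gfrak/\lfrak\cong\hfrak/\qfrak .
\end{equation}
Both $H$ and $Q$ are connected as algebraic groups. The group $H$ acts on $\gfrak$ through the summand $\Ad$. By density, it acts by automorphisms, it fixes the centre of $\gfrak$ pointwise, and $d\rho$ is equivariant. In particular $Q$ preserves $\lfrak$, and with it $\sfrak$ and $\afrak$.

We claim that $(\uS\lfrak^*)^Q=\uI(\lfrak)$. Since $d\rho(\lfrak)\subset\qfrak$ and all derivations of $\sfrak$ are inner, we need only see that $\qfrak$ acts trivially on $\afrak$. The abelian ideal $d\rho(\afrak)$ of $\qfrak$ is central, so $\qfrak\cdot\afrak\subset\ker d\rho$. This kernel lies in the centre of $\gfrak$, which is killed by $\qfrak$. Thus $\qfrak\cdot(\qfrak\cdot\afrak)=0$, and the claim follows because $\afrak$ is a semisimple $Q$-module.

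The action of $G$ on $\Omega_H$ extends to a rational action of $H$. By density, this action commutes with $d$, is compatible with the contractions, and is trivial on cohomology. By the claim, the inclusion
$$
(\uS\lfrak^*\otimes\Omega_H)^Q\longrightarrow\Car_{\lfrak}(\Omega_H)
$$
induces the identity of $\uI(\lfrak)\otimes\uH(\Omega_H)$ on the $E_1$-terms \eqref{eq:E1}. It is therefore a quasi-isomorphism.

Choose a $Q$-equivariant projection $\gfrak\to\lfrak$. Its transpose $\lfrak^*\to\gfrak^*\subset\Omega_H$ extends to a morphism of DG algebras $\uW\lfrak\to\Omega_H$, which commutes with $Q$ and with the contractions. By \eqref{eq:MQ} and Lemma~\ref{lem:weil}\,(1), the complex $(\uS\lfrak^*\otimes\Omega_H)^Q$ is homotopy equivalent to the basic subcomplex $(\Ocal(H)\otimes\Lambda(\gfrak/\lfrak)^*)^Q$. By \eqref{eq:levi}, pullback along $\rho$ identifies this with $(\Ocal(H)\otimes\Lambda(\hfrak/\qfrak)^*)^Q$, the algebraic de~Rham complex of $H/Q$. Since $H/Q\cong U$ is an affine space, the cohomology consists of the constants.
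\end{proof}

\begin{proposition}\label{prop:ext}
For every $n$, the functor $\Car_{\lfrak}$ induces a bijection
$$
\Hom_{\Der(\Rep(\TT\gfrak,G))}(\RR,\RR[n])\longrightarrow\uI(\lfrak)^n .
$$
\end{proposition}

\begin{proof}
Let $Z$ be a locally finite representation, and let $M$ be a complex regarded as a trivial representation. Evaluation of $0$-forms at $e$ gives an isomorphism of complexes
\begin{equation}\label{eq:cofree}
\Hom_{\TT\gfrak,G}(Z,\Orep\otimes M)\cong\Hom(Z,M).
\end{equation}
Indeed, the unique lift $F$ of a homogeneous map $f$ is given by
$$
F(z)_g(x_1,\dots,x_k)=(-1)^{k|f|}f(g\,i_{x_k}\cdots i_{x_1}z).
$$
Taking for $M$ the underlying complex of $Z$, and for $f$ the identity, we get an embedding of $Z$ in $\Orep\otimes M$. Starting from $Z=\RR$ and repeating with the successive cokernels, we obtain an exact sequence
$$
0\longrightarrow\RR\longrightarrow\Orep\otimes M_0\longrightarrow\Orep\otimes M_1\longrightarrow\cdots,
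$$
with each $M_p$ in degrees $\geq0$. Let $E$ be the total complex of the first quadrant double complex $\Orep\otimes M_\bullet$. It is a locally finite representation with the following properties.
\begin{enumerate}
\item[(a)] The inclusion $j\colon\RR\to E$ is a quasi-isomorphism.
\item[(b)] $\Hom_{\TT\gfrak,G}(Z,E)$ is acyclic whenever $Z$ is finite dimensional and acyclic.
\item[(c)] The map $u\mapsto1\otimes u$ from $E_{G\text{-}\bas}=\Hom_{\TT\gfrak,G}(\RR,E)$ to $\Car_{\lfrak}(E)$ is a quasi-isomorphism.
\end{enumerate}
Properties (b) and (c) can be checked for each $p$ separately, since the filtrations by $p$ are finite in each degree. There (b) follows from \eqref{eq:cofree}. The map in (c) becomes $M_p\to\Car_{\lfrak}(\Orep)\otimes M_p$, which is a quasi-isomorphism by Proposition~\ref{prop:vanest}.

By Lemma~\ref{lem:approx}, $E$ is the directed union of finite dimensional subrepresentations $E_\alpha$ for which $j_\alpha\colon\RR\to E_\alpha$ is a quasi-isomorphism. A basic cocycle $u$ of degree $n$ is a morphism $\RR\to E_\alpha[n]$ for some $\alpha$. Sending it to $j_\alpha^{-1}u$ defines the first of the maps
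$$
\uH^n(E_{G\text{-}\bas})\longrightarrow\Hom_{\Der(\Rep(\TT\gfrak,G))}(\RR,\RR[n])\xrightarrow{\ \Car_{\lfrak}\ }\uI(\lfrak)^n\cong\uH^n(\Car_{\lfrak}(E)).
$$
The composite is bijective by (c), so it suffices to show that the first map is surjective. A morphism in the middle has the form $fs^{-1}$, where $Z$ is finite dimensional, $s\colon Z\to\RR$ is a quasi-isomorphism and $f\colon Z\to\RR[n]$. By (b), applied to the cone of $s$, the map $jf$ is homotopic to $us$ for a basic cocycle $u$. Both $u$ and the homotopy take values in some $E_\alpha$, and then $fs^{-1}=j_\alpha^{-1}u$.
\end{proof}

\subsection{The finite dimensional theorems}

\begin{proof}[Proof of Theorem C]
The exact functor $\Car_{\lfrak}\colon\Der(\Rep(\TT\gfrak,G))\to\Der(\uI(\lfrak))$ sends the generator $\RR$ to $\uI(\lfrak)$. By Proposition~\ref{prop:ext} and d\'evissage, it is an equivalence onto $\Perf(\uI(\lfrak))$. This is the left vertical arrow. The right one is the functor $\kappa$ of Corollary~\ref{cor:koszul}. Restriction of polynomials from $\lfrak$ to $\kfrak$ induces a natural transformation of exact functors
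$$
\uI(\kfrak)\otimes^{\mathbf L}_{\uI(\lfrak)}\Car_{\lfrak}(V)\longrightarrow\Car_{\kfrak}(V)\cong\kappa(\Iscr(V)).
$$
It is an isomorphism for the generator $V=\RR$, and hence for every $V$.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $A=\uI(\lfrak)$ and $B=\uI(\kfrak)$. By Theorem~C, we may replace $\Iscr$ by $B\otimes_A^{\mathbf L}-$.

(1) A connected Lie group is amenable if and only if its Levi subalgebra is compact \cite[Ch.~3]{Pa}. In that case the subgroup $S$ with Lie algebra $\sfrak$ is compact and normalised by $K$. Then $SK$ is a compact subgroup, so $S\subset K$. Thus $\lfrak=\kfrak$, and the functor is an equivalence. Conversely, if the functor is fully faithful, then $A\to B$ is an isomorphism. By \eqref{eq:degrees}, $\dim\lfrak=\dim\kfrak$. Hence $\sfrak\subset\kfrak$, and $\sfrak$ is compact.

(2) If $A\to B$ is surjective, it has a section as a map of graded algebras, because $B$ is polynomial. Every $N\in\Perf(B)$ is then the image of $A\otimes_B^{\mathbf L}N$.

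Suppose that $A\to B$ is not surjective. Then it is not surjective on indecomposables. So there is a surjection of graded algebras $B\to T=\RR[\eta]/(\eta^2)$, with $\eta$ of positive degree, which kills the image of $A^{>0}$. Assume that $\RR\in\Perf(B)$ is isomorphic to $B\otimes_AN$, with $N$ finitely generated and semi-free. As $A\to T$ factors through $\RR$, we have
$$
T\otimes_B^{\mathbf L}\RR\cong T\otimes_AN\cong T\otimes(\RR\otimes_AN)\cong T\otimes(\RR\otimes_B^{\mathbf L}\RR).
$$
If $B$ has $r$ generators, the cohomology of the right hand side has dimension $2^{r+1}$. The left hand side is computed by the Koszul complex $T\otimes\Lambda(y_1,\dots,y_r)$, which has dimension $2^{r+1}$ and a non-zero differential. This is a contradiction.

(3) If $G$ is simply connected, then so is $K$. Hence $\kfrak$ is semisimple, its abelian quotient $\afrak$ vanishes, and $\lfrak=\sfrak$. The Levi subgroup is a product of simply connected simple groups, and $K$ is a product of maximal compact subgroups of the factors. The map $A\to B$ is the tensor product of the corresponding restriction maps, so we may assume that $\sfrak$ is simple. Then $\kfrak=[\kfrak_0,\kfrak_0]$ for a Cartan decomposition $\sfrak=\kfrak_0\oplus\mathfrak p$.

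If $\sfrak$ is compact, there is nothing to prove. If $\sfrak$ is complex, it is the complexification of $\kfrak$, and an invariant of $\kfrak$ is the restriction of the real part of its holomorphic extension. Otherwise $\sfrak_{\mathbb C}$ is simple, and the quadratic invariants of $\sfrak$ form a line. Surjectivity then forces $\kfrak$ to be simple or zero. By the classification of real forms \cite[Ch.~X]{He}, and up to the isomorphisms in low rank, $\sfrak$ is either in the list of the theorem or in the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
\hline
$\sfrak$ & $\kfrak$ & invariant not in the image\\
\hline
$\mathfrak{sl}(2n,\RR)$, $\mathfrak{so}(2n,1)$, $\mathfrak{so}(2n,2)$, $n\geq3$ & $\mathfrak{so}(2n)$ & the Pfaffian\\
$\mathfrak{sp}(n,\RR)$, $n\geq3$; \ $\mathfrak{so}^*(2n)$, $n\geq4$ & $\mathfrak{su}(n)$ & a cubic\\
$\mathfrak e_{7(7)}$ & $\mathfrak{su}(8)$ & a cubic\\
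$\mathfrak e_{6(6)}$, $\mathfrak e_{6(-14)}$ & $\mathfrak{sp}(4)$, $\mathfrak{so}(10)$ & a quartic\\
$\mathfrak e_{8(8)}$, $\mathfrak f_{4(-20)}$ & $\mathfrak{so}(16)$, $\mathfrak{so}(9)$ & a quartic\\
$\mathfrak e_{7(-25)}$ & $\mathfrak e_6$ & a quintic\\
\hline
\end{tabular}
\end{center}
In the first row, conjugation by a reflection in $\mathrm O(2n)$ extends to an inner automorphism of $\sfrak_{\mathbb C}$, and it changes the sign of the Pfaffian. In the cubic and quintic rows, $\kfrak$ has a non-zero invariant of that degree and $\sfrak$ has none. In the quartic rows, the space of quartic invariants has dimension $2$ for $\kfrak$ and $1$ for $\sfrak$.

For the algebras listed in the theorem, $\kfrak$ is, in the same order, $\mathfrak{so}(2n+1)$, $\mathfrak{sp}(n+1)$, $\mathfrak{su}(n)$, $\mathfrak{so}(2n+1)$, $\mathfrak{so}(2n+1)$ and $\mathfrak f_4$. In the classical cases, the invariants of $\kfrak_{\mathbb C}$ are generated by the traces of powers in the defining representation. For $\mathfrak f_4$ the same holds in the $26$-dimensional representation, where the traces are the power sums of the short roots; see \cite{Me}. In each case, after adding trivial summands, this representation extends to $\sfrak_{\mathbb C}$. For $\mathfrak e_6$ the extension is the $27$-dimensional representation. Thus $A\to B$ is surjective after complexification, and therefore surjective.
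\end{proof}

Three examples show how the theorems apply to non-compact groups.

\begin{example}
Let $G=\mathrm{SL}(2,\RR)$, so that $K=\mathrm{SO}(2)$ and $\lfrak=\gfrak$. Then $\uI(\kfrak)=\RR[e]$, where $e$ is the Euler class, and $\uI(\lfrak)=\RR[e^2]$. Every object of $\Perf(\RR[e])$ is a finite sum of shifts of $\RR[e]$ and of modules $\RR[e]/(e^n)$, and likewise for $\RR[e^2]$. By Theorem~A, each of these objects comes from a smooth representation. By Theorem~C, it comes from a finite dimensional one if and only if all the exponents $n$ that occur are even.
\end{example}

\begin{example}
Let $G$ be the quotient of the three dimensional Heisenberg group by an infinite cyclic central subgroup. The central circle $K$ acts trivially in every finite dimensional representation of $G$, and the Chern--Weil map $\uI(\gfrak)\to\uH^\bullet(BG)=\RR[e]$ vanishes in positive degrees. Nevertheless $G$ is amenable, so Theorem~D gives equivalences $\Der(\Rep(\TT\gfrak,G))\simeq\Dfd(\uC(G))\simeq\Perf(\RR[e])$.
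\end{example}

\begin{example}
Let $M$ be a finite dimensional representation of $G$. The Chevalley--Eilenberg complex $\CE(\gfrak,M)$ is a representation of $(\TT\gfrak,G)$, and a $K$-equivariant projection $\gfrak\to\kfrak$ makes it a $\uW\kfrak$-module. Theorem~B and Lemma~\ref{lem:weil} give
$$
\Ext^\bullet_{\uC(G)}\big(\RR,\Iscr(\CE(\gfrak,M))\big)\cong\uH^\bullet(\gfrak,K;M).
$$
By Van~Est's theorem, this is the continuous cohomology of $G$ with coefficients in $M$; for $M=\RR$, compare \cite[Theorem~2.5]{Na}. The corresponding morphism complex in $\DGRep(\TT\gfrak,G)$ has cohomology $M^G$, in degree $0$ only.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} A.~Alekseev and E.~Meinrenken, \emph{Equivariant cohomology and the Maurer--Cartan equation}, Duke Math. J. 130 (2005), 479--521.

\bibitem{A} C.~Arias Abad, \emph{Singular chains on Lie groups and the Cartan relations I}, arXiv:1908.10460.

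\bibitem{APQ} C.~Arias Abad, S.~Pineda Montoya and A.~Quintero V\'elez, \emph{Chern--Weil theory for $\infty$-local systems}, arXiv:2105.00461.

\bibitem{AQ} C.~Arias Abad and A.~Quintero V\'elez, \emph{Singular chains on Lie groups and the Cartan relations II}, arXiv:2007.07934.

\bibitem{BL1} J.~Bernstein and V.~Lunts, \emph{Equivariant sheaves and functors}, Lecture Notes in Math. 1578, Springer, 1994.

\bibitem{BL2} J.~Bernstein and V.~Lunts, \emph{Localization for derived categories of $(\gfrak,K)$-modules}, J. Amer. Math. Soc. 8 (1995), 819--856.

\bibitem{Bo} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Bou} N.~Bourbaki, \emph{Lie groups and Lie algebras, Chapters 1--3}, Springer, 1989.

\bibitem{dR} G.~de Rham, \emph{Differentiable manifolds}, Grundlehren Math. Wiss. 266, Springer, 1984.

\bibitem{GKM} M.~Goresky, R.~Kottwitz and R.~MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

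\bibitem{GHV} W.~Greub, S.~Halperin and R.~Vanstone, \emph{Connections, curvature, and cohomology, Vol.~III}, Academic Press, 1976.

\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Supersymmetry and equivariant de Rham theory}, Springer, 1999.

\bibitem{He} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{Ho} G.~Hochschild, \emph{The structure of Lie groups}, Holden-Day, 1965.

\bibitem{HM} G.~Hochschild and G.~D. Mostow, \emph{Cohomology of Lie groups}, Illinois J. Math. 6 (1962), 367--401.

\bibitem{Hu} J.~Huebschmann, \emph{Relative homological algebra, equivariant de Rham theory, and Koszul duality}, arXiv:math/0401161.

\bibitem{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. 27 (1994), 63--102.

\bibitem{MW} T.~Maszczyk and A.~Weber, \emph{Koszul duality for modules over Lie algebras}, Duke Math. J. 112 (2002), 511--520.

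\bibitem{Me} M.~L. Mehta, \emph{Basic sets of invariant polynomials for finite reflection groups}, Comm. Algebra 16 (1988), 1083--1098.

\bibitem{Mo} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956), 200--221.

\bibitem{Na} S.~Nariman, \emph{The van Est isomorphism for diffeomorphism groups as homotopy descent}, arXiv:2612.10479.

\bibitem{Pa} A.~L.~T. Paterson, \emph{Amenability}, Math. Surveys Monogr. 29, Amer. Math. Soc., 1988.

\bibitem{Pu} H.~Pugh, \emph{The Hopf algebraic structure of finitely supported currents on a Lie group}, arXiv:2604.21178.

\end{thebibliography}

\end{document}
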